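# Standard Levi W-algebras of types B, C and D at arbitrary central character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Goodwin classified, by highest weights, the finite-dimensional irreducible modules with integral central character over standard Levi W-algebras of types B and C, and computed the component group action on them. We solve both problems for every central character and every standard Levi nilpotent element, special or not, in types B, C and D. The finite-dimensionality criterion extends to all nilpotent elements of these types.

## 1. Introduction

Every finite-dimensional irreducible module over a finite W-algebra $U(\mathfrak g,e)$ is a highest weight module [BGK]. The component group $C$ of the centralizer of $e$ permutes these modules. The problem is to say which highest weights occur and how $C$ acts on them.

**Known results.** The problem has been solved in the following cases.

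- Type A, by Brundan and Kleshchev [BK].
- Types C and D, for all central characters, when every Jordan block size of $e$ has even multiplicity, by Brown and Goodwin [BG1, BG2, BG3].
- Types B and C, for $e$ of standard Levi type and *integral* central character [BG, Theorem 1.2]. Integrality forces $e$ to be special.

The paper [BG] leaves out type D and announces a sequel on non-integral characters. To our knowledge neither case has appeared.

Two general theories also apply.

- Losev and Ostrik [LO] describe the $C$-orbits at integral central character using cells and Springer representations. Bezrukavnikov and Losev [BL, §5] treat non-integral characters. These descriptions do not identify highest weights, and [LO, §1.2] calls the comparison "a hard and interesting question".
- Losev's theorem [Lo3, Theorem 5.1.1], combined with the algorithms of [BXX, BMW, BJL], tests any single highest weight for finite-dimensionality. It does not give the action of the elements of $C$.

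**New results.** Let $e$ be any standard Levi nilpotent element in type B, C or D.

- **Theorem A** solves that test in closed form, for all central characters. Theorem 4.1 extends it to arbitrary $e$, in terms of the modules for a distinguished nilpotent element.
- **Theorem B**, the main result, computes the action of $C$ on all finite-dimensional irreducible modules.
- **Theorem C** recovers the formulation of [BG] in the integral case and proves it in type D.

Row swaps and the reduction to rank one come from [BG1, BG2, BG3]. Antisymmetric words come from [BV1], and the counting of odd and even boxes from [BXX]. Our treatment of rank one differs from that of [BG]. An insertion tableau invariant leaves only two candidates for the twisted module, and a weight argument decides between them.

## 2. Statements

### 2.1 Labels and tables

Let $G=\mathrm O_N$ or $\mathrm{Sp}_N$, with Lie algebra $\mathfrak g$ of rank $n$, Weyl group $W$, and the usual positive roots $\Phi^+$. Put $C=G^e/(G^e)^\circ$. For $\lambda\in\mathbb C^n$, let $L(\lambda)$ be the simple module of highest weight $\lambda-\rho$ and $J(\lambda)$ its annihilator. The *word* of $\lambda$ is
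$$w(\lambda)=(\lambda_1,\dots,\lambda_n,-\lambda_n,\dots,-\lambda_1).$$

Up to conjugacy, a nilpotent $e$ lies in a standard Levi subalgebra
$$\mathfrak g_0=\mathfrak{gl}_{p_1}\times\dots\times\mathfrak{gl}_{p_r}\times\mathfrak g',$$
is regular in each $\mathfrak{gl}_{p_i}$, and has a distinguished component $e'\in\mathfrak g'$. Here $\mathfrak g'\ne\mathfrak{so}_2$ has the same type as $\mathfrak g$ and rank $k$. The $p_i$ may come in any order. The natural module splits accordingly as $\bigoplus_{i=-r}^rE_i$.

A *label* is a tuple $\Lambda=(A_1,\dots,A_r;V)$, where $A_i$ is a multiset of $p_i$ complex numbers and $V$ is a finite-dimensional irreducible $U(\mathfrak g',e')$-module. Let $\mathcal L(\Lambda)$ be the irreducible $U(\mathfrak g,e)$-module of highest weight $\Lambda$ for the standard parabolic $\mathfrak q\supset\mathfrak g_0$. We use the usual $\rho$-shift, specified in (W1) below.

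For the rest of §2, $e$ is of *standard Levi type*, meaning that $e'$ is regular. Then $V$ is given by the Weyl orbit of a weight $\mu$ of $\mathfrak g'$. So a label is the orbit of $\lambda=(A_1,\dots,A_r,\mu)$ under the Weyl group $W_0$ of $\mathfrak g_0$. We always represent it by a $\mathfrak g_0$-antidominant weight.

Let $A_0=\{\pm\mu_1,\dots,\pm\mu_k\}$, as a multiset. The *table* of $\Lambda$ has rows
$$A_1,\dots,A_r,\ A_0,\ -A_r,\dots,-A_1 .$$
It determines $\Lambda$, except that in type D with $k\ge2$ it does so only up to the involution $\sigma:\mu_k\mapsto-\mu_k$.

Tables are read row by row, each row in order of increasing real part. For $z\in\mathbb C/\mathbb Z$, the *$z$-part* $w_z$ of a word or table $w$ consists of its entries in $z$. The *shape* $\operatorname{sh}$ of a word is its Robinson–Schensted shape, with weakly increasing rows.

### 2.2 The criterion

A coset $z\neq-z$ has *kind A*. The cosets $(\mathbb Z,\frac12+\mathbb Z)$ have kinds (B,B), (B,D), (D,D) in types B, C, D respectively. Put $\kappa(z)=0,\frac12,-\frac12$ in kinds A, B, D.

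For $0\le i\le r$, let $p_i(z)$ be the number of entries of $A_i$ in $z$. Set
$$m(z)=p_0(z)+\kappa(z),\qquad m=\sum_zm(z).$$
Thus $m=2k+1,\ 2k,\ 2k-1$ in types B, C, D.

An integer $l\ge0$ is *$z$-flexible* if $|l-m(z)|\in\frac32+2\mathbb Z$. This never happens in kind A. For $1\le i\le r$ define
$$d_i=\#\{z:p_i(z)\text{ is $z$-flexible}\}+\tfrac12\sum_z|p_i(z)-p_i(-z)|+\Big(\sum_z|p_i(z)-m(z)|-|p_i-m|\Big).$$
Each of the three terms is a nonnegative integer.

**Theorem A.** *The module $\mathcal L(\Lambda)$ is finite-dimensional if and only if the following hold.*

- **(N)** *If $1\le i\ne j\le r$ and $p_i\le p_j$, then $p_i(z)\le\min(p_j(z),p_j(-z))$ for all $z$.*
- **(E)** *$d_i\le1$ for all $i$.*
- **(S)** *For each $z$, the shape of the $z$-part of the table is obtained from its partition of row lengths by replacing $(l,l)$ by $(l+1,l-1)$ once for each $l$ in some set $D$. Here $D$ consists of positive $z$-flexible numbers among $p_1(z),\dots,p_r(z)$, and may be empty.*

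### 2.3 The component group

Let $c_i\in G$ centralize an $\mathfrak{sl}_2$-triple in $\mathfrak g_0$ through $e$, exchange $E_i$ and $E_{-i}$, and fix the other summands pointwise. In type D with $k\ge2$, also write $\sigma$ for the reflection in the Jordan block of size 1 in $E_0$. These elements and $-1_{E_0}$ generate $C$.

Suppose $\mathcal L(\Lambda)$ is finite-dimensional. We define two operations on $\Lambda$.

**The row swap $s_i$**, for $1\le i<r$, replaces $A_i,A_{i+1}$ by the two rows whose $z$-parts, for every $z$, have their lengths exchanged and the same insertion tableau.

**The flip $\sharp$** changes only the rows $A_r,A_0,-A_r$. First assume $\Lambda$ is *strongly regular*, meaning that the $2n$ entries of its table are distinct.

Call $\{z,-z\}$ *active* if $p_r(z)$ is $z$-flexible or $p_r(z)\ne p_r(-z)$. By (E), at most one pair is active. If none is, the flip keeps the table.

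Otherwise form a table $T=(T_1,T_2,T_3)$ from the three middle rows. In kind A take their entries in $z$. In kinds B and D take their positive entries in $z$. Then $T$ determines all entries of these rows in $\pm z$.

Let $(P,Q)$ be the RSK pair of $T$, so that $Q$ has entries $1,2,3$. Let $\nu$ be its shape, and put
$$u=|T_1|+|T_3|,\qquad t=|T_2|.$$
If $(u-2t)(u-2\nu_2)\le0$, the flip again keeps the table. Otherwise $Q$ is one of the following two tableaux $Q_\delta$ of shape $\nu$, where $\delta\in\{0,1\}$.

| Case | Number of 1's in $Q_\delta$ | Shape filled by the 1's and 2's |
|---|---|---|
| $u>2t$ | $\nu_1-\delta$ | $(\nu_1-\delta,\ t)$ |
| $u<2t$ | $\nu_1+\nu_2-t-\delta$ | $(\nu_1,\ \nu_2-\delta)$ |

The flip keeps $P$ and replaces $Q_\delta$ by $Q_{1-\delta}$.

In type D with $k\ge2$, whether or not the table changes, choose the label $\sharp\Lambda$ so that $\lambda_1\cdots\lambda_n$ is multiplied by $(-1)^{p_r}$.

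For general $\Lambda$ we break ties. A *lift* of a weight $\lambda$ is a weight $\tilde\lambda\in\lambda+\mathbb Z^n$ such that, within each coset, $w(\tilde\lambda)$ keeps the strict inequalities of $w(\lambda)$ and makes equal letters strictly increase from left to right. In type D the two innermost zeros may be strictly ordered either way. Let $\pi$ replace each letter by the original one. Taking a lift $\tilde\Lambda$ of an antidominant representative of $\Lambda$, put $\sharp\Lambda=\pi(\sharp\tilde\Lambda)$.

**Theorem B.** *If $\mathcal L(\Lambda)$ is finite-dimensional, these operations are well defined and*
$$c_i\cdot\mathcal L(\Lambda)\cong\mathcal L(s_i\cdots s_{r-1}\,\sharp\,s_{r-1}\cdots s_i\Lambda).$$
*Also $\sigma\cdot\mathcal L(\Lambda)\cong\mathcal L(\sigma\Lambda)$, and $-1_{E_0}$ acts trivially.*

### 2.4 Integral characters

Let $\Lambda$ be integral and strongly regular. Its *Jordan word* is the word of its table, with $0$ inserted in the centre in type B, and with the two central letters exchanged in type D when $k\ge2$. An integral label has *Jordan shape* if the Jordan word of some lift has shape equal to the Jordan type of $e$.

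**Theorem C.** *Let $e$ be special and of standard Levi type. Integral labels of Jordan shape give finite-dimensional modules. Every finite-dimensional irreducible module with integral central character is $C$-conjugate to one of these.*

For the pyramids used in [BG], Jordan shape is equivalent to "justified row equivalent to column strict" [BG, Theorem 4.4].

### 2.5 Examples

1. In $\mathfrak{so}_{11}$ take $A_1=\{-2,5,6\}$ and $A_0=\{\pm1,\pm3\}$. Then $T=(5,6\mid1,3\mid2)$ and $\nu=(2,2,1)$. The flip gives $(5\mid3,6\mid1,2)$, that is, $A_1=\{-2,-1,5\}$ and $A_0=\{\pm3,\pm6\}$. This agrees with [BG, §6].

2. For Jordan type $(4,2,2)$ in $\mathfrak{sp}_8$, the action is trivial at integral characters [BG, Lemma 5.1]. It is not trivial in general: $c_1$ sends $A_1=\{\frac52,\frac72\}$, $A_0=\{\pm\frac12,\pm\frac32\}$ to $A_1=\{-\frac32,\frac52\}$, $A_0=\{\pm\frac12,\pm\frac72\}$.

## 3. Quoted results

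The following facts, where relevant, also hold for $\mathfrak{gl}_N$.

**(W1)** The $\mathcal L(\Lambda)$ are pairwise non-isomorphic and include all finite-dimensional irreducibles [BGK, Theorem 4.5]. Losev's map $I\mapsto I^\dagger$ sends primitive ideals of $U(\mathfrak g,e)$ to primitive ideals of $U(\mathfrak g)$ whose associated variety contains $e$. The variety is $\overline{G^\circ e}$ exactly when $I$ has finite codimension [Lo1, Theorem 1.2.2].

Choose a weight $\mu$ of $\mathfrak g'$ with $(\operatorname{Ann}V)^\dagger=J(\mu)$. Let $\lambda=(A_1,\dots,A_r,\mu)$, with each $A_i$ in antidominant order. Then
$$J(\Lambda):=(\operatorname{Ann}\mathcal L(\Lambda))^\dagger=J(\lambda)$$
by [Lo3, Theorem 5.1.1] and [BG1, Proposition 3.12].

**(W2)** Two finite-dimensional irreducibles have the same ideal $J(\Lambda)$ exactly when they are conjugate under $(G^\circ)^e$ [Lo2, Theorem 1.2.2]. Hence they are $C$-conjugate exactly when their ideals are $G$-conjugate.

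**(W3)** Highest weight modules are compatible with transport of structure: $g\cdot\mathcal L(\Lambda,\mathfrak q)\cong\mathcal L(g\Lambda,g\mathfrak q)$ [BG2, §3.2].

They are also transitive [BG1, Proposition 3.6]. Suppose $\mathfrak q,\mathfrak q'$ lie in a common parabolic with Levi factor $\mathfrak l\supset\mathfrak g_0$, and write $\mathcal L^{\mathfrak l}$ for highest weight $U(\mathfrak l,e)$-modules. If $\mathcal L(\Lambda,\mathfrak q)$ is finite-dimensional, so is $\mathcal L^{\mathfrak l}(\Lambda,\mathfrak q)$. If $\mathcal L^{\mathfrak l}(\Lambda,\mathfrak q)\cong\mathcal L^{\mathfrak l}(\Lambda',\mathfrak q')$, then $\mathcal L(\Lambda,\mathfrak q)\cong\mathcal L(\Lambda',\mathfrak q')$.

**(P1)** Call a box $(i,j)$, in row $i$ and column $j$, *marked* always in kind A, when $i+j$ is odd in kind B, and when $i+j$ is even in kind D. Let $F_z(q)$ be the sum of $i-1$ over the marked boxes of a diagram $q$. Then [BXX, Theorem 1.5 and §5]
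$$a(\lambda):=|\Phi^+|-\operatorname{GKdim}L(\lambda)=\sum_{\{z,-z\}}F_z(\operatorname{sh}w(\lambda)_z).$$
The variety of $J(\lambda)$ has dimension $2\operatorname{GKdim}L(\lambda)$. So (W1) gives
$$a(\lambda)\le b(e):=\tfrac12(\dim\mathfrak g^e-n),\quad\text{with equality iff }\dim\mathcal L(\Lambda)<\infty.\tag{1}$$

**(P2)** If $y\in W$ sends the positive integral roots of $\lambda$ to positive roots, then $J(y\lambda)=J(\lambda)$. For regular dominant $\eta$ and $x,x'$ in its integral Weyl group, $J(x\eta)=J(x'\eta)$ exactly when $x,x'$ lie in one left cell [Ja, Chapters 5, 14, 16].

Left cell equivalence is preserved by right star operations [KL, §4]. It is also preserved by taking the right-hand factor in a standard parabolic subgroup [BV2, §3]. In a symmetric group, two weights have the same annihilator exactly when they have the same insertion tableau (Joseph; see [Ja, Chapter 5]).

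**(P3)** The translation principle [Ja, Chapters 4, 5] says the following. Let $\tilde\eta$ be a lift of $\eta$. Then $a(\tilde\eta)=a(\eta)$. For $y\in W$, we have $J(y\tilde\eta)=J(\tilde\eta)$ exactly when $y\tilde\eta$ is a lift of $y\eta$ and $J(y\eta)=J(\eta)$.

Each weight in $W\eta$ has exactly one lift among its $\pi$-preimages in $W\tilde\eta$, and lifting preserves $\mathfrak g_0$-antidominance in both directions. Two antidominant weights in one $W_0$-orbit differ by an element of $W_0$ that keeps positive integral roots positive. Such an element carries lifts to lifts. Thus, in the standard Levi case, $\pi$ induces a bijection
$$\{\text{labels with ideal }J(\tilde\eta)\}\longrightarrow\{\text{labels with ideal }J(\eta)\}.\tag{2}$$

**(R)** A real word is *antisymmetric* if it is fixed by reversal and negation. If $w$ is antisymmetric, then $\operatorname{sh}(x,w,-x)$ is obtained from $\operatorname{sh}(w)$ by adding a domino [BV1; vL, §4]. We also use Greene's theorem, the Pieri rule, the row bumping lemma and the symmetry of RSK [Fu].

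For strongly regular $\lambda$, let $w(\lambda)_z^+$ be $w(\lambda)_z$ in kind A, and its subword of positive letters in kinds B and D.

**Lemma 3.1.** *Let $\lambda,\lambda'$ be strongly regular, with words $w,w'$ on the same letters.*

*(a) If $J(\lambda)$ and $J(\lambda')$ are $G$-conjugate, then for every $z$ we have $F_z(\operatorname{sh}w_z)=F_z(\operatorname{sh}w'_z)$, and $w_z^+$ and $(w')_z^+$ have the same insertion tableau.*

*(b) Suppose $w_y=w'_y$ for $y\ne\pm z$, and $w_z^+$ and $(w')_z^+$ have the same insertion tableau $P$. In kind A, the two ideals are $G$-conjugate. In kinds B and D, whether they are $G$-conjugate is unaffected if $P$ is replaced, in both words, by any tableau of the same shape with distinct positive entries in $z$. Here the recording tableaux and the positions of the positive letters are kept.*

*Proof.* Choose a dominant $\eta$ with the same letters, whose coordinates of kinds B and D are positive. Write $\lambda=yx\eta$, where $x$ lies in the integral Weyl group and the signed permutation $y$ keeps positive integral roots positive. By (P2), together with the diagram automorphism in type D, $J(\lambda)$ is $G$-conjugate to $J(x\eta)$. Define $x'$ similarly.

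In type D an outer automorphism changes the central character, because $\prod\eta_j\ne0$. So in every type, $J(\lambda)$ and $J(\lambda')$ are $G$-conjugate exactly when $x,x'$ lie in one left cell.

The integral Weyl group is a product over the pairs $\{z,-z\}$, and cells are computed factor by factor. The factor $x_z$ records the relative order of $w_z$, up to exchanging the two central letters in kind D. By (P1) for that factor, $F_z$ is constant on its left cells.

In kinds B and D, the component of $x_z$ in the parabolic subgroup permuting the positive letters is the permutation $w_z^+$. Now (P2) gives (a), and also (b) in kind A.

Finally, any change of $P$ is a sequence of elementary dual Knuth moves followed by an order-preserving change of letters. The moves are right star operations, and the change of letters does not alter $x_z$ or $x'_z$. This proves the rest of (b). ∎

## 4. The criterion for an arbitrary nilpotent element

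Let $e$ be any nilpotent element, and choose $\mu,\lambda$ as in (W1).

For a diagram with column lengths $h_j$, let $v_j+1$ be the row index of the first marked box of column $j$ outside the diagram. In kind A, $v_j=h_j$. In kinds B and D, $v_j\in\{h_j,h_j+1\}$, and its parity alternates with $j$.

Write $v_j(z)$ for these numbers for the diagram $\operatorname{sh}w(\mu)_z$. Call $l\ge1$ *$z$-flexible* if $v_{l+1}(z)>v_l(z)$. We check below that this agrees with §2.2.

Let $q^z$ be $\operatorname{sh}w(\mu)_z$ with the parts $p_i(z),p_i(-z)$ adjoined for $1\le i\le r$. Put
$$g_i=\sum_z\sum_{j\le p_i(z)}v_j(z)+\tfrac12\sum_{z\ne-z}\min(p_i(z),p_i(-z)).$$
If $e'$ has Jordan blocks of sizes $\ell_s$, put
$$f(p)=\sum_s\min(p,\ell_s)+\begin{cases}\lfloor p/2\rfloor&\text{for }\mathfrak{so}_N,\\ \lceil p/2\rceil&\text{for }\mathfrak{sp}_N.\end{cases}$$

**Theorem 4.1.** *The module $\mathcal L(\Lambda)$ is finite-dimensional if and only if (N) holds, $g_i=f(p_i)$ for all $i$, and (S) holds for the words $w(\lambda)_z$ with $q^z$ in place of the partition of row lengths.*

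**Lemma 4.2.** *We have $F_z(\operatorname{sh}w(\lambda)_z)\le F_z(q^z)$, with equality exactly when (S) holds for $z$.*

*Suppose equality holds in kind B or D, and $l=p_r(z)>0$. Then $l\in D$ exactly when adding the two innermost rows to $w(\mu)_z$ adjoins the parts $(l+1,l-1)$ to its shape.*

*In kinds B and D, these statements hold with any antisymmetric word in place of $w(\mu)_z$.*

*Proof.* Build the word from the middle outwards.

In kind A, a *step of size $p$* adds one row of length $p$, on the left or the right. By the Pieri rule it adds a horizontal strip.

In kinds B and D, a step of size $p$ adds a row of length $p$ and its mirror image. By (R) it adds $p$ dominoes, one for each pair of letters. These occupy disjoint sets of columns, from left to right. To see this, consider consecutive words $(x,w,-x)$ and $(x',x,w,-x,-x')$, where $-x\le-x'$. Inserting $-x$ after $(x,w)$ creates the outer box of the first domino. Inserting $-x'$ next creates the inner box of the second. By the row bumping lemma, the second box is strictly to the right of the first.

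In all kinds, therefore, a step adds one marked box in each column of a set $S$ of size $p$. It increases $F_z$ by $\sum_{j\in S}v_j$. It increases $v_j$ by $\gamma$ for $j\in S$ and fixes the other $v_j$, where $\gamma=1$ in kind A and $\gamma=2$ otherwise.

Every diagram satisfies $v_j\le v_i+\gamma-1$ for $i<j$. Apply this after the step, to columns $i<j$ with $i\notin S$ and $j\in S$. It shows that $v_j<v_i$ before the step. Hence
$$\sum_{j\in S}v_j\le v_1+\dots+v_p,$$
with equality only for $S=\{1,\dots,p\}$.

The right side is largest when all earlier sets $S$ were initial segments. When every set is an initial segment, the marked boxes are those of $q^z$. This proves the inequality, with equality exactly when every $S$ is an initial segment.

Suppose equality holds. In kind A the shape is then $q^z$. In kinds B and D, the $j$-th domino of a step meets column $j$. So all its dominoes are vertical, except possibly the last, which may be horizontal in columns $p,p+1$. The step thus adjoins $(p,p)$ or $(p+1,p-1)$.

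In the second case, $v_p=h_p=h_{p+1}$ before the step, so $v_{p+1}-v_p=1$. This difference is initially at most 1. Each earlier step of size $p$ lowers it by 2, and the other steps preserve it. So $p$ is flexible and this is the first step of size $p$. This proves (S) and the assertion about $D$.

Conversely, let $l$ be flexible. The middle shape then has $v_l=h_l$ and $v_{l+1}=h_{l+1}+1$. Adjoining pairs of equal parts preserves the parities of the column lengths. Hence replacing $(l,l)$ by $(l+1,l-1)$ moves an unmarked box of $q^z$ to an unmarked position, and preserves $F_z$. ∎

*Proof of Theorem 4.1.* Decompose $\mathfrak g^e$ under the centre of $\mathfrak g_0$. The Clebsch–Gordan rule gives
$$b(e)=b(e')+2\sum_{i<j}\min(p_i,p_j)+\sum_if(p_i).$$
Since $V$ is finite-dimensional, $a(\mu)=b(e')$. Summing Lemma 4.2 over the pairs $\{z,-z\}$ gives
$$a(\lambda)\le b(e')+\sum_{i<j}M_{ij}+\sum_ig_i,\tag{3}$$
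where
$$M_{ij}=\sum_z\big[\min(p_i(z),p_j(z))+\min(p_i(z),p_j(-z))\big].$$
Equality in (3) is equivalent to (S). Clearly $M_{ij}\le2\min(p_i,p_j)$, with equality for all $i<j$ exactly under (N).

Finally, $g_i\le f(p_i)$. To see this, take the W-algebra with $r=1$ and $\mathfrak g_0=\mathfrak{gl}_{p_i}\times\mathfrak g'$. Keep $V$, and shift the entries of $A_i$ by a very large positive integer. Each $z$-part then consists of three blocks, each with entries larger than those of the next, so its shape is $q^z$. Thus (3) is an equality, and (1) gives $g_i\le f(p_i)$.

So $a(\lambda)=b(e)$ exactly when all these inequalities are equalities. Now apply (1). ∎

*Proof of Theorem A.* Applying $\sigma$ if necessary, assume each $w(\mu)_z$ is weakly increasing. The sequence $v_j(z)$ is then as follows, with $p_0(z)$ terms before the bar:
$$\text{A: }1,\dots,1\mid0,0,\dots\qquad\text{B: }1,2,\dots,1,2\mid1,0,1,0,\dots\qquad\text{D: }2,1,\dots,2,1\mid0,1,0,1,\dots$$
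So the two definitions of flexibility agree for $l\ge1$. Write $[\,\cdot\,]$ for the indicator of a condition. For $l\ge0$, summation gives
$$2\sum_{j\le l}v_j(z)=\begin{cases}l+p_0(z)-|l-m(z)|&\text{in kind A},\\ 2l+p_0(z)+\frac12-|l-m(z)|-[l\text{ flexible}]&\text{in kinds B, D}.\end{cases}\tag{4}$$
Consequently
$$2g_i=2p_i+2k+1-|p_i-m|-d_i.$$

The Jordan type of $e'$ is $(2k+1)$, $(2k)$ or $(2k-1,1)$, or is empty. In each case
$$2f(p)=2p+2k+1-|p-m|-[p-m\text{ even}].$$
Therefore $2(f(p_i)-g_i)=d_i-[p_i-m\text{ even}]$. This even integer vanishes exactly when $d_i\le1$. Apply Theorem 4.1. ∎

## 5. Tables with three rows

Let $T=(T_1,T_2,T_3)$ have distinct positive entries, row lengths $(t_1,t,t_3)$, and RSK pair $(P,Q)$ of shape $\nu$. Put $u=t_1+t_3$, so that $|\nu|=u+t$. Let $q$ be the shape of the antisymmetric table
$$\widehat T=\big((-T_3)\cup T_1,\ (-T_2)\cup T_2,\ (-T_1)\cup T_3\big).$$

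Let $\alpha$ and $\beta$ be the lengths of the longest increasing subsequences of $T_1T_2$ and $T_2T_3$. The tableau $Q$ contains $t_1$ ones, and its entries $\le2$ fill the shape $(\alpha,\,t_1+t-\alpha)$.

**Lemma 5.1.** *We have*
$$\alpha+\beta=\nu_1+\max(t,\nu_2),$$
$$q_1=\max(\nu_1+t_3,\ 2\beta),\qquad q_3=\min\big(\nu_3+t_1,\ 2(t_1+t-\alpha)\big).$$

*Proof.* We use the lattice path form of Greene's theorem (see [NY]). Place the entries in a grid with three rows and with columns ordered by value, adding empty columns at both ends. Paths move right or down. A path visiting $j$ entries has weight $s^j$.

Let $X_{ij}$ be the sum of the weights of the paths entering the grid in row $i$ and leaving it in row $j$. The matrix $X$ is upper triangular, and
$$X_{12},\ X_{23},\ X_{13},\ X_{22},\ X_{33}\quad\text{have degrees}\quad\alpha,\ \beta,\ \nu_1,\ t,\ t_3.$$
By the Lindström–Gessel–Viennot lemma, $\Delta(X)=X_{12}X_{23}-X_{13}X_{22}$ counts disjoint pairs of paths. It has nonnegative coefficients and degree $\nu_1+\nu_2$. Taking degrees in $X_{12}X_{23}=\Delta(X)+X_{13}X_{22}$ gives the first formula.

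The matrix of $\widehat T$ is $Y=X'X$, where $X'_{ij}=X_{4-j,4-i}$. Matrix multiplication and the Cauchy–Binet formula give
$$Y_{13}=2X_{13}X_{33}+X_{23}^2,\qquad\Delta(Y)=2\Delta(X)X_{22}X_{33}+(X_{12}X_{33})^2.$$
Taking degrees gives the formula for $q_1$, and also
$$q_1+q_2=\max(\nu_1+\nu_2+t+t_3,\ 2\alpha+2t_3).$$
Subtract this from $|q|=2u+2t$ to get $q_3$. ∎

In particular $q$ depends only on $Q$. Fix a coset of kind B or D, and fix $u,t,\nu$. Flexibility is taken with $p_0(z)=2t$. Call $Q$ *admissible* if $\widehat T$ satisfies (S).

**Lemma 5.2.** *Suppose an admissible $Q$ exists. If $u$ is flexible and $(u-2t)(u-2\nu_2)>0$, the admissible tableaux are exactly $Q_0$ and $Q_1$. Otherwise $Q_0$ is the only one. (For $u=2t$, define $Q_0$ as for $u>2t$.)*

*Proof.* Put $\epsilon=[u\text{ flexible}]$.

**Case $u\ge2t$.** Admissibility means $q_3=2t$ and $q_1\le u+\epsilon$.

Since $\alpha\ge t_1$, the formula for $q_3$ forces $\alpha=t_1$. The entries $\le2$ then fill $(t_1,t)$, so $\nu_3\le t\le\nu_2$. Put $\delta=\nu_1-t_1\ge0$. Then $\beta=\nu_2+\delta$, and
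$$q_1=\max(u+\delta,\ 2\nu_2+2\delta).\tag{5}$$
Thus $Q=Q_\delta$ with $\delta\le\epsilon$, and $\delta=1$ requires $2\nu_2<u$.

Conversely, suppose $\epsilon=1$ and $2\nu_2<u$. Since $\nu_3\le t$, we have $\nu_1\ge u-\nu_2>\nu_2$. So both $Q_0$ and $Q_1$ are semistandard tableaux. For each, (5) gives $q_1=u+\delta$. Also
$$\nu_3+t_1=u+t-\nu_2-\delta\ge t+\nu_2\ge2t,$$
so $q_3=2t$. Both are admissible.

**Case $u<2t$.** Admissibility means $q_1=2t$ and $q_3\ge u-\epsilon$.

Since $\beta\ge t$, the formula for $q_1$ forces $\beta=t$. So $T_2T_3$ has shape $(t,t_3)$, and the Pieri rule gives $\nu_1\ge t\ge\nu_2\ge t_3\ge\nu_3$. Hence $\alpha=\nu_1$. Put $\delta=t_3-\nu_3\ge0$. Then $t_1+t-\alpha=\nu_2-\delta$, and
$$q_3=\min(u-\delta,\ 2\nu_2-2\delta).\tag{6}$$
Thus $Q=Q_\delta$ with $\delta\le\epsilon$, and $\delta=1$ requires $2\nu_2>u$.

Conversely, suppose $\epsilon=1$ and $2\nu_2>u$. Since $\nu_1\ge t$, we have $\nu_3\le u-\nu_2<\nu_2$. So both $Q_0$ and $Q_1$ are semistandard tableaux. For each, $\beta=t$, and (6) gives $q_3=u-\delta$. Also
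$$\nu_1+t_3=u+t-\nu_2+\delta\le t+\nu_2\le2t,$$
so $q_1=2t$. Both are admissible. ∎

**Remark 5.3.** The analogue in kind A, with $r=1$, is immediate. There (S) says that $\nu$ is a rearrangement of $(t_1,t,t_3)$, so $Q$ is determined by its content. Condition (E) gives $|t_1-t_3|\le1$. For fixed $\nu$ and $t$, there is therefore one tableau if $u$ is even. If $u$ is odd, then $(u-2t)(u-2\nu_2)>0$ and there are two, namely $Q_0$ and $Q_1$.

## 6. Proof of Theorem B

### Step 1: reduction to $r=1$

The elements $\sigma$ and $-1_{E_0}$ preserve $\mathfrak q$. Their action is therefore given by transport of structure, as stated.

Consider the Levi factor $\mathfrak{gl}_{p_i+p_{i+1}}$. Its highest weight module is finite-dimensional by (W3). By (1) for $\mathfrak{gl}$, the second rows of the shapes of the $(A_iA_{i+1})_z$ have total length $\min(p_i,p_{i+1})$. Each has length at most $\min(p_i(z),p_{i+1}(z))$. So each of these shapes is a rearrangement of $(p_i(z),p_{i+1}(z))$.

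By RSK, $s_i\Lambda$ exists and is unique. By (P2), it has the same primitive ideal for this Levi factor as $\Lambda$. Centralizers in $\mathrm{GL}$ are connected, so (W2) and (W3) show that permuting the two blocks carries $\mathcal L(\Lambda)$ to $\mathcal L(s_i\Lambda)$. This is the argument of [BG2].

It remains to compute $c_r$. By (W3), we may do so in the orthogonal or symplectic algebra of $E_r\oplus E_0\oplus E_{-r}$. If that algebra is $\mathfrak{so}_2$, then $c_r$ preserves $\mathfrak q$ and negates the single entry of $A_r$, as does $\sharp$.

So assume $r=1$. Write $c=c_1$, and define $c\Lambda$ by $c\cdot\mathcal L(\Lambda)\cong\mathcal L(c\Lambda)$. Every label in the $C$-orbit of $\Lambda$ has the table of $\Lambda$ or that of $c\Lambda$.

In Steps 2 and 3, $\Lambda$ is strongly regular.

### Step 2: there are only two candidates

The labels $\Lambda$ and $c\Lambda$ have the same letters, and their ideals are $G$-conjugate. For each pair $\{z,-z\}$, form the table $T$ for both labels. By Lemma 3.1(a), they have the same $P$, hence the same $\nu$, and the same value of $F_z$.

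We claim that they also have the same $t$. The numbers $x_z=p_1(z)-m(z)$ sum to $p_1-m$. By (E), they are all $\ge-\frac12$ if $p_1\ge m$, and all $\le\frac12$ if $p_1\le m$. The same alternative holds for both labels.

In kind A it follows that $t=\nu_3$ in the first case and $t=\nu_1$ in the second.

In kinds B and D, Lemma 4.2 and (4) give
$$F_z=|\nu|-\Big\lfloor\tfrac12\big(|x_z|+\tfrac12\big)\Big\rfloor,\qquad x_z=|\nu|-3t-\kappa(z).$$
On either half-line, changing $x_z$ by a nonzero multiple of 3 changes $F_z$. This proves the claim.

Lemma 5.2 and Remark 5.3 now show that $c\Lambda$ has the table of $\Lambda$ or that of $\sharp\Lambda$. With Theorem A, they also show that $\mathcal L(\sharp\Lambda)$ is finite-dimensional.

### Step 3: deciding between them

Suppose the tables of $\Lambda$ and $\sharp\Lambda$ differ. It suffices to show that $J(\Lambda)$ and $J(\sharp\Lambda)$ are $G$-conjugate. Indeed, $\sharp\Lambda$ then lies in the $C$-orbit of $\Lambda$ by (W2), so its table is that of $c\Lambda$.

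If the active coset has kind A, this is Lemma 3.1(b). In kinds B and D, the same lemma lets us choose $P$ and its entries freely. By symmetry we may assume that $\Lambda$ has recording tableau $Q_1$.

List the row indices of the entries of $T$ in increasing order of value. By the symmetry of RSK, as $P$ varies, this list runs through all words with insertion tableau $Q_1$. We choose such a word ending in $3\,2^j$ for some $j\ge0$.

- If $u>2t$, the first row of $Q_1$ ends in 3. Take the row reading word.
- If $u<2t$, take
$$3^{\nu_3}\,2^{\nu_2-1}\,1^{t_1}\,3\,2^{j},\qquad j=t+1-\nu_2\ge1.$$
The first three blocks form the reading word of a tableau, since $t_1\ge\nu_2-1\ge\nu_3$. The next 3 is appended to its first row. The following 2 bumps that 3 to the second row. The final result is $Q_1$.

With this choice, the largest entry of $T_1\cup T_3$ lies in $T_3$. Increase that entry, and all larger entries of $T$, by a large integer $M$. The larger entries lie in $T_2$, and $A_1$ contains $-T_3$. So the sum $\Sigma$ of the entries of $A_1$ decreases by $M$.

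The centre of $\mathfrak g_0$ is spanned by the identity $H$ of $\mathfrak{gl}_{p_1}$, and it embeds in $U(\mathfrak g,e)$. The highest eigenvalue of $H$ on $\mathcal L(\Lambda)$ is $\Sigma$ plus a constant independent of $\Lambda$. The other eigenvalues are lower by integers. Twisting by $c$ negates the eigenvalues.

For large $M$, all eigenvalues on $\mathcal L(\Lambda)$ have negative real part. All eigenvalues on $\mathcal L(c\Lambda)$ then have positive real part, so the tables of $\Lambda$ and $c\Lambda$ differ. By Step 2, $c\Lambda$ has the table of $\sharp\Lambda$. Hence $J(\Lambda)$ and $J(\sharp\Lambda)$ are $G$-conjugate for this choice of $P$, and so for every choice.

In type D, $c$ has determinant $(-1)^{p_1}$. It multiplies the central element with Harish-Chandra image $\lambda_1\cdots\lambda_n$ by this sign. This determines the label, so $c\Lambda=\sharp\Lambda$.

### Step 4: arbitrary labels

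Let $\tilde\Lambda$ be any lift of $\Lambda$. It gives a finite-dimensional module by (1) and (P3). We must show that $\pi(c\tilde\Lambda)=c\Lambda$.

In types B and C, and in type D with $p_1$ even, the labels with ideal $J(\Lambda)$ form the set $\{\Lambda,c\Lambda\}$, by (W2). So (2) gives a bijection
$$\pi:\{\tilde\Lambda,c\tilde\Lambda\}\to\{\Lambda,c\Lambda\}.$$
It sends $\tilde\Lambda$ to $\Lambda$, and hence sends $c\tilde\Lambda$ to $c\Lambda$.

In type D with $p_1$ odd, let $\omega$ negate the last coordinate. Then $\omega\tilde\lambda$ is a lift of $\omega\lambda$. The labels with ideal $J(\omega\lambda)$ form the set $\{c\Lambda\}$ if $k=0$, and $\{\sigma\Lambda,c\Lambda\}$ if $k\ge2$. Apply (2) to $\omega\lambda$. Since $\pi(\sigma\tilde\Lambda)=\sigma\Lambda$ when $k\geq 2$, we again get $\pi(c\tilde\Lambda)=c\Lambda$. ∎

## 7. Proof of Theorem C

All entries of an integral label lie in one coset $z=-z$. For the other coset $z'=-z'$, the number $p_i(z')-m(z')$ is $-\frac12$ in type B and $\frac12$ in types C and D. So (E) says that every $z$-flexible $p_i$ is less than $2k$ in type B, and greater than $2k$ in types C and D.

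This excludes even $p_i>2k+1$ in type B, odd $p_i<2k$ in type C, and even $p_i<2k-1$ in type D. These are exactly the conditions for $e$ to be special. Condition (N) is automatic. By (P3) and (W2), it suffices to treat strongly regular labels.

Passing from the table word to the Jordan word preserves $F_z$. In type D this follows from (P1) and the diagram automorphism. In type B, inserting 0 preserves the odd boxes of the shape; this is the equality of contents in [BG, Appendix].

The two middle words have the same sequence $v_j$, and both have $F_z=0$. For the Jordan word, $q^z$ is the Jordan type of $e$. By Lemma 4.2, $\mathcal L(\Lambda)$ is therefore finite-dimensional exactly when the shape of the Jordan word is the Jordan type modified at some set $D$ as in (S). Taking $D=\varnothing$ proves the first assertion.

Now take a $C$-orbit of finite-dimensional modules. Choose in it a label with the largest number of positive entries in $A_1,\dots,A_r$. We show that $D=\varnothing$ for this label.

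Row swaps preserve this number. They also preserve the Knuth class of the Jordan word. So move any row of flexible length $u$ to position $r$. Its tableau must be $Q_0$, since flipping $Q_1$ to $Q_0$ would add a positive entry. By Lemma 4.2, it suffices to show that the shape of the three middle rows of the Jordan word is unmodified.

**Type C.** Here $u>2t$ is even. By (5), $q_1=\max(u,2\nu_2)\le u+1$, so $q_1=u$.

**Type D.** Here $u>2t$ is odd. Exchanging the central letters cannot lengthen an increasing subsequence. So by (5) we are done unless $2\nu_2=u+1$.

In that case $\beta=\nu_2$ and $t_3=u-\nu_1<\beta$. Since $\nu_1+t_3=u$, an increasing subsequence of $\widehat T$ of length $u+1$ passes from negative to positive values in the middle row. Each of its halves corresponds to a longest increasing subsequence of $T_2T_3$. Such a subsequence meets $T_2$, because $t_3<\beta$. By maximality it contains the least entry of $T_2$.

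Thus every increasing subsequence of length $u+1$ contains both central letters. None survives their exchange.

**Type B.** Here $u<2t$ is odd and $t_3=\nu_3$. Use the paths of Lemma 5.1, with an extra column for the entry 0.

A disjoint pair of paths avoiding 0 visits at most $q_1+q_2\le u+2t+1$ entries. A pair visiting 0 either enters its column in rows $1,2$ or leaves it in rows $2,3$. It therefore visits at most
$$(t+t_3)+1+(\nu_1+\nu_2)=u+2t+1$$
entries. The table has $2u+2t+1$ entries, so the third row of its shape has length at least $u$.

In each type $u\notin D$. Hence $D=\varnothing$. ∎
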